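\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\pq}{\pi_{pq}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Computing $(p,q)$-summing norms with disjoint blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q<p$ and $\frac1r=\frac1q-\frac1p$. Defant and Junge proved that the
$(p,q)$-summing norm of an operator of rank $n$ is determined, up to a
constant $c_r$, by $n$, $n(1+\ln n)$ or $n^{r/2}$ vectors, according as
$r<2$, $r=2$ or $r>2$. We give a short direct proof which needs nothing beyond
the Hahn--Banach theorem and H\"older's inequality. The vectors are disjoint
blocks of a given test family, chosen one at a time, and the three rates come
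from a single integral. The constants are explicit and stay bounded as
$r\to\infty$. Examples show that all three rates are optimal for $q=1$.
\end{abstract}

\section*{Introduction}

The $(p,q)$-summing norm is a supremum over families of arbitrary length.
Figiel asked how short these families may be taken for operators of finite
rank: for which sequences $k_n$ is there a constant $c$ with
\begin{equation}\tag{$*$}
 \pq(T)\le c\,\pq^{k_n}(T)\qquad\text{whenever }\operatorname{rank}T\le n\,?
\end{equation}
Tomczak-Jaegermann \cite{TJ} showed that $k_n=n$ works for $p=q=2$. The same
holds for $q=1$, $p>2$ by K\"onig and Tzafriri \cite{KT}, and for $q=2\le p$ by
Defant and Junge \cite{DJ1}. For $p=q\ne2$ no power of $n$ is enough; this is
due to Figiel and Pe\l czy\'nski for $p=1$ and to Johnson and Schechtman for
$1<p<\infty$, see \cite{JS}. Recently Serrano Rodr\'{\i}guez \cite{SER}
studied the question for the inclusions between $\ell_u$ spaces.

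For $q<p$ a power of $n$ is always enough. This is the main theorem of Defant
and Junge in \cite{DJ2}, and our purpose is to give a simple proof of it.

\begin{theorem}[Defant--Junge]\label{main}
Let $1\le q<p\le\infty$ and $\frac1r=\frac1q-\frac1p$. There is a constant
$c_r$, depending only on $r$, such that every operator $T$ of rank at most $n$
satisfies
\[
 \pq(T)\le c_r
 \begin{cases}
  \pq^{n}(T) & \text{if } 1\le r<2,\\[2pt]
  \pq^{[n(1+\ln n)]}(T) & \text{if } r=2,\\[2pt]
  \pq^{[n^{r/2}]}(T) & \text{if } 2<r<\infty.
 \end{cases}
\]
\end{theorem}

The proof in \cite{DJ2} reduces to $q=1$ by a quotient formula. A truncation
lemma of Jameson \cite{JAM} then leaves the task of comparing $\pi_1(T)$ with
$\pi_{p1}(T)$. This is done through the integral norm, Tomczak-Jaegermann's
inequality and two versions of Maurey's theorem on operators defined on
$\ell_\infty$, with a further choice of exponent when $r=2$.

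We compare no ideal norms, and we treat all $p$ and $q$ together. The point is
that every finite family $(y_i)$ in an $n$-dimensional space has a subfamily
which carries a fixed share of $\sum\|y_i\|^p$ and can be replaced, without
loss, by a single vector. The share is $1/m$, where
\begin{equation}\label{m}
 m=m_r(n):=
 \begin{cases}
  \dfrac{2n}{2-r} & \text{if } r<2,\\[8pt]
  2n(1+\ln n) & \text{if } r=2,\\[4pt]
  \Bigl(\dfrac{rn}{r-2}\Bigr)^{r/2} & \text{if } r>2.
 \end{cases}
\end{equation}
Removing $k$ such subfamilies in turn gives the following estimate, which
contains Theorem~\ref{main}.

\begin{theorem}\label{blocks}
Let $1\le q<p<\infty$, $\frac1r=\frac1q-\frac1p$ and $m=m_r(n)$. For every
operator $T$ of rank at most $n$ and every $k\in\mathbb N$,
\[
 \bigl(1-e^{-k/m}\bigr)\,\pq(T)^p\le\pq^k(T)^p .
\]
\end{theorem}

Three ingredients of the proof have earlier sources. Lemma~\ref{rank} is the
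classical bound $\pi_2(\mathrm{id}_E)\le\sqrt{\dim E}$ of Garling and Gordon
\cite{GG}, which we derive from the familiar trace bound for the rank of a
matrix (see \cite{ALO}, and \cite{LN} for a use with summing norms). Treating
long and short vectors separately is Jameson's idea. Disjoint blocks with
coefficients normalized in $\ell_{q'}$ appear in the proof of the quotient
formula in \cite{DJ2}. What we add is the block selection of
Lemma~\ref{one} and its iteration.

Both theorems are proved in Section~1. Section~2, which is not needed for them,
shows that the rates cannot be lowered as functions of $r$ alone.

\begin{theorem}\label{sharp}
Let $q=1$, $1<p<\infty$ and $r=p'$. If $(k_n)$ satisfies $(*)$, then
$k_n\ge a\,m_r(n)$ for all $n$, where $a>0$ depends only on $p$ and $c$.
\end{theorem}

For $r>2$ this bound was obtained in \cite{DJ2} up to a factor
$e^{C\sqrt{1+\ln n}}$. The case $(p,q)=(2,1)$ is the subject of Jameson's paper,
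which we quote through \cite{DJ2}, and we claim no priority for that example.

\section*{Preliminaries}

Spaces may be real or complex. We write $q'$ for the exponent conjugate to $q$
and $[x]$ for the integer part of $x$. The weak $\ell_q$ norm of a finite family
in a Banach space $X$ is
\begin{equation}\label{weak}
 w_q\bigl((x_i)\bigr):=\sup_{\|f\|_{X^*}\le1}\Bigl(\sum_i|f(x_i)|^q\Bigr)^{1/q}
 =\max_{\|\alpha\|_{q'}\le1}\Bigl\|\sum_i\alpha_ix_i\Bigr\| .
\end{equation}
Both expressions equal the supremum of $|\sum_i\alpha_if(x_i)|$ over $f$ and
$\alpha$. For an operator $T:X\to Y$ put
\[
 \pq^k(T):=\sup\Bigl\{\Bigl(\sum_{i=1}^k\|Tx_i\|^p\Bigr)^{1/p}:
 w_q\bigl((x_i)_{i=1}^k\bigr)\le1\Bigr\},\qquad
 \pq(T):=\sup_k\pq^k(T),
\]
with the usual change for $p=\infty$. Shorter families may be padded with
zeros. The Hilbert--Schmidt norm of a matrix is denoted by $\|\cdot\|_{HS}$.

\section{Positive Results}

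Until the proof of Theorem~\ref{main} we fix $1\le q<p<\infty$ and
$m=m_r(n)$. Note that $m>1$ and $\frac qp+\frac qr=1$. The dimension enters
only through the first lemma.

\begin{lemma}\label{rank}
Let $(u_i)$ be finitely many unit vectors in $Y$ whose span has dimension at
most $n$, and let $\mu_i\ge0$ with $\sum_i\mu_i=1$. Then some $f\in Y^*$ of
norm one satisfies
\[
 \sum_i\mu_i|f(u_i)|^2\ge\frac1n .
\]
\end{lemma}

\begin{proof}
Choose $f_j\in Y^*$ with $\|f_j\|=f_j(u_j)=1$. The matrix
$A=\bigl(\sqrt{\mu_i\mu_j}\,f_j(u_i)\bigr)_{i,j}$ has trace $1$ and rank at most
$n$. If $P$ is the orthogonal projection onto its range, Cauchy--Schwarz gives
\[
 1=|\tr(PA)|^2\le\|P\|_{HS}^2\,\|A\|_{HS}^2
 \le n\sum_j\mu_j\sum_i\mu_i|f_j(u_i)|^2 .
\]
Hence one of the $f_j$ will do.
\end{proof}

The number $m$ has been chosen so that
\begin{equation}\label{int}
 J:=\int_0^12t\,\min\Bigl\{1,\frac1{mt^r}\Bigr\}\,dt<\frac1n .
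\end{equation}
Indeed, splitting the integral at $\tau=m^{-1/r}$ where necessary, we find
\begin{align*}
 r<2:&\quad J<\frac2m\int_0^1t^{1-r}\,dt=\frac{2}{(2-r)m}=\frac1n,\\
 r=2:&\quad J=\frac{1+\ln m}{m}<\frac{2+2\ln n}{m}=\frac1n
   \qquad(\text{since } m\le2n^2<en^2),\\
 r>2:&\quad J<\tau^2+\frac2m\int_\tau^\infty t^{1-r}\,dt
   =\frac{r}{r-2}\,m^{-2/r}=\frac1n .
\end{align*}

\begin{lemma}\label{one}
Let $(y_i)_{i\in I}$ be a nonempty finite family of nonzero vectors in $Y$
whose span has dimension at most $n$. Put $\mu(B):=\sum_{i\in B}\|y_i\|^p$.
Then there is $B\subset I$ with
\[
 \frac{\mu(I)}m\le\mu(B)\le w_q\bigl((y_i)_{i\in B}\bigr)^p .
\]
\end{lemma}

\begin{proof}
By homogeneity let $\mu(I)=1$. If $\|y_i\|^p\ge1/m$ for some $i$, take
$B=\{i\}$. Otherwise
\begin{equation}\label{short}
 \|y_i\|^q=\bigl(\|y_i\|^p\bigr)^{1-q/r}\ge m^{q/r}\,\|y_i\|^p
 \qquad\text{for all }i\in I.
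\end{equation}
Let $f$ be given by Lemma~\ref{rank} for $u_i=y_i/\|y_i\|$ and
$\mu_i=\|y_i\|^p$, and consider the level sets $B_t=\{i:|f(u_i)|\ge t\}$. Then
\[
 \int_0^12t\,\mu(B_t)\,dt=\sum_i\mu_i|f(u_i)|^2\ge\frac1n .
\]
By \eqref{int} there is $t\in(0,1]$ with $\mu(B_t)>\min\{1,1/(mt^r)\}$. Since
$\mu(B_t)\le1$, the set $B=B_t$ satisfies
\[
 mt^r\mu(B)>1 .
\]
In particular $\mu(B)>1/m$. Moreover, by \eqref{short},
\[
 \sum_{i\in B}|f(y_i)|^q\ge t^q\sum_{i\in B}\|y_i\|^q
 \ge(mt^r)^{q/r}\mu(B)\ge\mu(B)^{1-q/r}=\mu(B)^{q/p}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{blocks}]
Let $(x_i)_{i\in I}$ be a finite family with $w_q((x_i))\le1$. Put $y_i=Tx_i$
and discard the indices with $y_i=0$. Apply Lemma~\ref{one} to $I$, remove the
resulting set, and repeat with the remaining indices. Stop after $k$ steps, or
earlier if no index is left. Each step removes at least the fraction $1/m$ of
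the remaining mass. We thus obtain at most $k$ disjoint sets $B_j$ with
\[
 \sum_j\mu(B_j)\ge\Bigl(1-\bigl(1-\tfrac1m\bigr)^k\Bigr)\mu(I)
 \ge\bigl(1-e^{-k/m}\bigr)\mu(I).
\]
By Lemma~\ref{one} and \eqref{weak} there are vectors
\[
 z_j=\sum_{i\in B_j}\alpha_ix_i\qquad\text{with}\quad
 \|(\alpha_i)_{i\in B_j}\|_{q'}\le1\quad\text{and}\quad\|Tz_j\|^p\ge\mu(B_j).
\]
As the $B_j$ are disjoint, H\"older's inequality gives
\[
 \sum_j|g(z_j)|^q\le\sum_j\sum_{i\in B_j}|g(x_i)|^q\le1
 \qquad\text{for }\|g\|_{X^*}\le1 .
\]
Hence $w_q((z_j))\le1$, and
\[
 \pq^k(T)^p\ge\sum_j\|Tz_j\|^p\ge\bigl(1-e^{-k/m}\bigr)\sum_{i\in I}\|Tx_i\|^p .
\]
Now take the supremum over all families $(x_i)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $p=\infty$, then $\pq(T)=\|T\|=\pq^1(T)$. Let $p<\infty$, and let $k$ be
$n$, $[n(1+\ln n)]$ or $[n^{r/2}]$, according to the case. Since $[x]\ge x/2$
for $x\ge1$, we have $m/k\le\gamma_r$, where
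\[
 \gamma_r=\frac2{2-r}\quad(r<2),\qquad\gamma_2=4,\qquad
 \gamma_r=2\Bigl(\frac r{r-2}\Bigr)^{r/2}\quad(r>2).
\]
Use Theorem~\ref{blocks}, the inequality $(1-e^{-s})^{-1}\le1+1/s$ for $s>0$,
and $\frac1p\le1-\frac1r$. This yields
\[
 \pq(T)\le\Bigl(1+\frac mk\Bigr)^{1/p}\pq^k(T)
 \le(1+\gamma_r)^{1-1/r}\,\pq^k(T).\qedhere
\]
\end{proof}

\begin{rem}
The proof gives $c_2=\sqrt5$, and $c_r<12$ for all $r\ge3$, whereas the
constant obtained in \cite{DJ2} grows exponentially with $r$. By
Theorem~\ref{blocks}, any $k\ge m\ln(1/\varepsilon)$ recovers the proportion
$1-\varepsilon$ of $\pq(T)^p$, for $0<\varepsilon<1$.
\end{rem}

\section{Examples}

In this section $q=1$, $1<p<\infty$ and $r=p'$. Call an $N\times N$ matrix
$A=(a_{ij})$ \emph{$\delta$-flat} if its diagonal entries are $1$ and
\[
 \sum_{j\in B,\ j\ne i}|a_{ij}|\le\delta\,|B|^{1/p}
 \qquad\text{for all $i$ and all }B\subset\{1,\dots,N\}.
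\]
The extreme point argument in the next lemma goes back to Maurey, see
\cite{DJ2}.

\begin{lemma}\label{flat}
A $\delta$-flat matrix $A:\ell_\infty^N\to\ell_\infty^N$ satisfies
\[
 \pi_{p1}(A)\ge N^{1/p}\qquad\text{and}\qquad
 \pi_{p1}^k(A)\le k^{1/p}+\delta N^{1/p}.
\]
\end{lemma}

\begin{proof}
The unit vector basis gives the first estimate. For
$x_1,\dots,x_k\in\ell_\infty^N$, the condition $w_1((x_\nu))\le1$ says that
$(x_\nu(j))_{\nu}$ lies in the unit ball of $\ell_1^k$ for each coordinate $j$.
The convex function $\sum_\nu\|Ax_\nu\|^p$ attains its maximum at an extreme
point of this product of balls. There the $x_\nu$ have disjoint supports
$B_\nu$, and $\|Ax_\nu\|\le1+\delta|B_\nu|^{1/p}$. Minkowski's inequality
completes the proof.
\end{proof}

We build flat matrices from a well-known family of almost orthogonal vectors,
see DeVore \cite{DEV}. Let $h$ be a power of $2$ and $D\in\mathbb N$. The
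graphs of the $h^{D+1}$ polynomials of degree at most $D$ over $\mathbb F_h$
have $h$ points each, and any two share at most $D$ points. Take the Gram matrix
of the normalized indicator functions of $L\le h^{D+1}$ of these graphs. It is
an $L\times L$ matrix $G(h,D,L)$ with unit diagonal, rank at most $h^2$ and
off-diagonal entries in $[0,D/h]$. For $r=2$ we superpose block matrices of
many scales, a device also used in \cite{SER}.

\begin{prop}\label{exist}
For $0<\delta<1$ there is $b=b(p,\delta)>0$ such that for every $n$ there is a
$\delta$-flat matrix of rank at most $n$ and size $N\ge b\,m_r(n)$.
\end{prop}

\begin{proof}
The $n\times n$ identity settles the case $r<2$, and also any bounded range of
$n$. So let $r\ge2$ and let $n$ be large.

\emph{Case $r>2$.} Fix an integer $D\ge r$, and let $h$ be the power of $2$
with $\sqrt n/2<h\le\sqrt n$. Put $N=[(\delta h/D)^r]$, which is of order
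$n^{r/2}$. The matrix $G(h,D,N)$ has rank at most $n$. It is $\delta$-flat
because
\[
 |B|\,D/h\le|B|^{1/p}N^{1/r}D/h\le\delta|B|^{1/p}.
\]

\emph{Case $r=2$.} Let $d$ be the largest integer with $d\,16^d\le n$. Put
$M=[(\delta d/8)^2]$ and $N=M\,16^d$. Then $d$ is of order $\ln n$, and $N$ is
of order $n\ln n$. For $d<s\le2d$ we have $M\le d^2\le2^s$, so $G(2^s,2,M4^s)$
is defined. Let $G_s$ be the $N\times N$ block diagonal matrix made of
$4^{2d-s}$ copies of it. Each $G_s$ has rank at most $16^d$, so
\[
 A=\frac1d\sum_{s=d+1}^{2d}G_s
\]
has rank at most $n$ and unit diagonal. A row of $G_s$ has at most $M4^s$
nonzero entries, and those off the diagonal are at most $2^{1-s}$. Therefore
\[
 \sum_{j\in B,\ j\ne i}|a_{ij}|
 \le\frac2d\sum_{s}\min\bigl\{M2^s,\,|B|2^{-s}\bigr\}
 \le\frac8d\sqrt{M|B|}\le\delta|B|^{1/2}.
\]
In the middle step the terms form two geometric progressions of ratio $2$,
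all of whose members are at most $\sqrt{M|B|}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Necessarily $c\ge1$. Apply $(*)$ and Lemma~\ref{flat} to the matrix of
Proposition~\ref{exist} with $\delta=1/(2c)$. We get
$N^{1/p}\le c\,k_n^{1/p}+\frac12N^{1/p}$, and so
$k_n\ge(2c)^{-p}N\ge(2c)^{-p}\,b\,m_r(n)$.
\end{proof}

\begin{thebibliography}{DEV}

\bibitem[ALO]{ALO} N. Alon, \emph{Perturbed identity matrices have high rank:
proof and applications}, Combin. Probab. Comput. 18 (2009), 3--15.

\bibitem[DJ1]{DJ1} M. Defant and M. Junge, \emph{On absolutely summing
operators with application to the $(p,q)$-summing norm with few vectors},
J. Funct. Anal. 103 (1992), 62--73.

\bibitem[DJ2]{DJ2} M. Defant and M. Junge, \emph{How many vectors are needed to
compute $(p,q)$-summing norms?}, arXiv:math/9302207 (1993).

\bibitem[DEV]{DEV} R. A. DeVore, \emph{Deterministic constructions of
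compressed sensing matrices}, J. Complexity 23 (2007), 918--925.

\bibitem[GG]{GG} D. J. H. Garling and Y. Gordon, \emph{Relations between some
constants associated with finite dimensional Banach spaces}, Israel J. Math. 9
(1971), 346--361.

\bibitem[JAM]{JAM} G. J. O. Jameson, \emph{The number of elements required to
determine $(p,1)$-summing norms}, Illinois J. Math. 39 (1995).

\bibitem[JS]{JS} W. B. Johnson and G. Schechtman, \emph{Computing $p$-summing
norms with few vectors}, Israel J. Math. 87 (1994), 19--31.

\bibitem[KT]{KT} H. K\"onig and L. Tzafriri, \emph{Some estimates for type and
cotype constants}, Math. Ann. 256 (1981), 85--94.

\bibitem[LN]{LN} R. Lata\l a and P. Nayar, \emph{Hadamard products and moments
of random vectors}, arXiv:1907.09812 (2019).

\bibitem[SER]{SER} D. Serrano Rodr\'{\i}guez, \emph{Critical summing inclusions
and Figiel's problem}, arXiv:2612.20887 (2026).

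\bibitem[TJ]{TJ} N. Tomczak-Jaegermann, \emph{Computing 2-summing norm with few
vectors}, Ark. Mat. 17 (1979), 273--277.

\end{thebibliography}

\medskip
\noindent 2020 Mathematics Subject Classification: 47B10, 46B07.

\end{document}
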